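# Prescribed current reversals in fluctuating periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider an overdamped Brownian particle in a periodic potential whose amplitude is a Markov process, and ask at which correlation times $\tau$ the stationary current can change sign. For dichotomous fluctuations, under a mild condition on the noise and at any temperature, we prove that every finite set of correlation times is the exact set of reversals of some potential with one well per period. The potential can be piecewise linear, and it can lie arbitrarily close to any symmetric single-well potential, whatever the barrier height. Up to a scale factor, the whole curve $J(\tau)$ can be prescribed to any accuracy. For reversible finite Markov chains and for the Ornstein–Uhlenbeck process we obtain reversals at any finite set of prescribed positions. Finally, for dichotomous noise, we determine the potentials near which the number of reversals stays bounded.

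PACS numbers: 05.40.-a, 05.60.Cd, 87.16.Nn

## 1 Introduction

Kinesin and related enzymes use the hydrolysis of ATP to move along periodic filaments [1]. Closely related enzymes may run towards opposite ends of the same filament. A model of such a motor should therefore explain what fixes the direction of motion, and how easily that direction can be changed.

A standard model is a Brownian particle in a periodic potential that is switched between two states. It goes back to Ajdari and Prost [2], Astumian and Bier [3], and Prost *et al.* [4]. Reversals of the current in two-state models were reported by Chauwin *et al.* [5]. Mielke [6] found reversals in a sawtooth potential driven by noise with more than two states. Abad and Mielke [7] then varied the potential instead of the noise. They derived the first terms of an expansion in the correlation time $\tau$ and studied nearly symmetric potentials made of three or four linear pieces. Their numerical solutions show one or two reversals as a function of $\tau$, even for dichotomous noise, but never more than two.

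Later work produced further reversals. Kostur and Łuczka [8] obtained multiple reversals for an additive dichotomous force, using potentials with several wells per period. Mankin *et al.* [9] found four reversals as a function of the switching rate of an additive three-level force. Reimann [10, Sect. 3.6] showed how to place a reversal at a prescribed parameter value by interpolating between two potentials with opposite currents. Such an interpolation presupposes that the required signs occur, and it does not control other zeros. Rozenbaum [11] expressed the current in a weak fluctuating potential through its Fourier components. Recently Frydel [12] related transport in a fluctuating force to the stationary state in the reversed force, a duality that we use below. To our knowledge, the possible patterns of reversals in a fluctuating potential have not been determined.

In this paper we determine them for dichotomous noise. If the first coefficient of the $\tau$-expansion does not vanish, there are finitely many reversals. Our main result is that this is the only restriction. Any finite set of correlation times occurs as the complete set of zeros of the current on $0<\tau<\infty$. One well per period is enough, the barrier may be arbitrarily high, and the deviation from a given symmetric well may be arbitrarily small.

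Section 2 introduces the model and a formula for the response of the current to a change of the potential. In Section 3 we obtain estimates that are uniform in $\tau$. Section 4 contains the main result and its proof, followed by results for other noise processes and for asymmetric potentials. Section 5 discusses the consequences and the limitations.

## 2 Definition of the model

The particle obeys

$$\frac{dx}{dt}=z(t)f(x)+\sqrt{2T}\,\xi(t),\qquad f=-V', \tag{2.1}$$

where $V$ has period $L$ and $\xi$ is standard white noise. Rescaling $V$ and $t$, we set $T=1$. A *force* is a bounded periodic function of zero mean. Integrals without limits extend over one period. We call $V$ a *single-well* potential if it is non-decreasing on one arc of the period and non-increasing on the rest.

The amplitude $z(t)$ is non-constant. It is either an irreducible finite Markov chain with detailed balance or an Ornstein–Uhlenbeck process; in the latter case we assume $f\in C^1$. Brackets denote the average over its stationary distribution, and we assume $\langle z\rangle\ne0$. Its generator is $\lambda Q$ with $\lambda=1/\tau$. The operator $Q$ is self-adjoint with respect to this average, and its largest non-zero eigenvalue is $-1$.

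Let $r(x,z)>0$ be the stationary density of $x$ conditioned on $z$. The Fokker–Planck equation and the current $J$ are

$$j=zfr-r',\qquad j'=\lambda Qr,\qquad \int r\,dx=1,\qquad J=\langle j\rangle=\frac1L\int\langle zfr\rangle\,dx. \tag{2.2}$$

If $f$ is odd, then $r$ is even and $J=0$.

Both $r$ and $J$ depend analytically on $(\lambda,f)$. To see this, write $r=1/L+u$. Let $\mathcal H$ be the space of functions with $\int u\,dx=0$ and finite norm $\|u\|_{\mathcal H}^2=\int\langle u'^2-uQu\rangle\,dx$. Then (2.2) reads

$$\int\langle u'v'-\lambda vQu-zfuv'\rangle\,dx=\frac1L\int\langle zfv'\rangle\,dx\qquad\text{for all }v\in\mathcal H. \tag{2.3}$$

The form on the left is bounded and is affine in $\lambda$ and $f$. For $v=u$, its last term is at most $C\|u\|_{\mathcal H}\|u\|_{L^2}$. In the Ornstein–Uhlenbeck case this follows from an integration by parts and $\|zu\|_{L^2}\le C\|u\|_{\mathcal H}$. Since $\mathcal H$ embeds compactly in $L^2$, the Fredholm alternative applies. A null vector would define a stationary signed measure of zero mass, and so vanishes by ergodicity. The operator is therefore invertible, and its inverse is analytic.

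For finite chains the argument includes $\lambda=0$, where the only solutions of the differential equation are multiples of $e^{-zV}$ for each $z$. For such chains $r$ is analytic with values in the continuous functions.

Unless stated otherwise, $z$ is now dichotomous, with values $z_1<z_2$ and probabilities $\pi_1,\pi_2$. We put

$$a=\pi_1z_1+\pi_2z_2,\qquad b=\sqrt{\pi_1\pi_2}\,(z_2-z_1),\qquad c=\pi_2z_1+\pi_1z_2 .$$

These are $\gamma_{0,0},\gamma_{0,1},\gamma_{1,1}$ in the notation of [7]. The function $g=(z-a)/b$ satisfies $Qg=-g$, $\langle g^2\rangle=1$ and $zg=b+cg$. Write $r=p-gy'$ with periodic $p(x)$ and $y(x)$. For $\lambda>0$ the additive constant in $y$ can be fixed so that $j=J+\lambda gy$. This gives the equations of [6,7],

$$p'=f(ap-by')-J,\qquad \lambda y-y''=f(bp-cy'). \tag{2.4}$$

Let $r$ belong to a force $f_1$ and $\tilde r$ to a force $-f_2$. Then

$$j\tilde r+\tilde\jmath r=z(f_1-f_2)r\tilde r-(r\tilde r)',\qquad \langle j\tilde r+\tilde\jmath r\rangle=J\tilde p+\tilde Jp-\lambda(y\tilde y)'.$$

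Averaging and integrating yields

$$J(f_1)+J(-f_2)=\int(f_1-f_2)\langle zr\tilde r\rangle\,dx .$$

For $f_1=f_2$ we recover $J(-f)=-J(f)$, see [12]. From now on a tilde refers to the reversed force $-f$. The same identity shows that the derivative of $J$ in the direction of a force $\delta$ is $\int\delta K\,dx$, where

$$K=\langle zr\tilde r\rangle=ap\tilde p-bS+cy'\tilde y',\qquad S=p\tilde y'+\tilde py'. \tag{2.5}$$

The current vanishes both for $\tau\to0$ and for $\tau\to\infty$. We therefore work with the normalized quantities

$$\mathcal J=(\lambda+\lambda^{-1})J,\qquad k(\lambda,x;f)=(\lambda+\lambda^{-1})\,[K(x)-K(0)].$$

Since $\delta$ has zero mean,

$$\mathcal J(f+\delta)-\mathcal J(f)=\int_0^1ds\int\delta(x)\,k(\lambda,x;f+s\delta)\,dx. \tag{2.6}$$

## 3 $\tau$-expansion

To exclude unwanted zeros we must control $\mathcal J$ up to both ends of the $\tau$-axis. Put $Z(s)=\int e^{sV}dx$.

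The adiabatic end is simple. At $\lambda=0$ we have $r=e^{-zV}/Z(-z)$ and $\tilde r=e^{zV}/Z(z)$. Thus $J=0$ and $K$ is constant, so $\mathcal J$ and $k$ are analytic at $\lambda=0$.

For small $\tau$, let $\kappa=\sqrt\lambda$ and $G(x)=e^{-\kappa|x|}/2\kappa$. A star denotes convolution on the real line. The following estimates hold for large $\kappa$, uniformly in $x$ and for $|f|\le M$. From (2.4),

$$y=G*[f(bp-cy')],\qquad (e^{aV}p)'=-e^{aV}(J+bfy'). \tag{3.1}$$

The first equation gives $\|y'\|_\infty\le C\|p\|_\infty/\kappa$. The second, together with periodicity and normalization, shows that $J$ and $p-e^{-aV}/Z(-a)$ are $O(\|y'\|_\infty)$. Hence

$$y=O(\lambda^{-1}),\qquad y'=O(\kappa^{-1}),\qquad J=O(\kappa^{-1}),\qquad p=\frac{e^{-aV}}{Z(-a)}+O(\kappa^{-1}). \tag{3.2}$$

The kernel $K$ varies less than these bounds suggest. Put $U=p\tilde y+\tilde py$. Differentiating with the help of (2.4) and $\tilde J=-J$, one finds

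$$(p\tilde p+y'\tilde y'-\lambda y\tilde y)'=J(p-\tilde p),\qquad U'=S+E,\qquad S'=\lambda U+F, \tag{3.3}$$

where

$$\begin{aligned}
E&=af(p\tilde y-\tilde py)+bf(y\tilde y'-y'\tilde y)+J(y-\tilde y),\\
F&=(a-c)f(p\tilde y'-\tilde py')+J(y'-\tilde y').
\end{aligned}$$

The first identity in (3.3) is the two-state case of a balance relation in [12]. It follows that

$$S=-\lambda G*E-G'*F, \tag{3.4}$$

$$K=\text{const}+a\lambda y\tilde y+(c-a)y'\tilde y'-bS+aJ\int_0^x(p-\tilde p)\,dx'. \tag{3.5}$$

By (3.2), $E=O(\lambda^{-1})$ and $F=O(\kappa^{-1})$. Thus $S=O(\lambda^{-1})$ and $K(x)-K(0)=O(\lambda^{-1}+|J|)$. In particular,

$$\Big|\frac{d}{ds}J(sf)\Big|\le C\big(\lambda^{-1}+|J(sf)|\big),\qquad 0\le s\le1 .$$

Since $J(0)=0$, Gronwall's inequality gives $J=O(\lambda^{-1})$. So $k$ is bounded for large $\lambda$, uniformly for $|f|\le M$.

Suppose now that also $|f'|\le M$. Then $y'=G*(bfp)'-G'*(cfy')$ gives $y'=O(\lambda^{-1})$, and hence $F=O(\lambda^{-1})$. With $N=1/[Z(a)Z(-a)]$ we obtain, up to errors $O(\kappa^{-1})$,

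$$\lambda y\simeq bfp,\quad \lambda\tilde y\simeq-bf\tilde p,\quad p\tilde p\simeq N,\quad \lambda E\simeq-2abNf^2,\quad \lambda S\simeq2abNf^2 .$$

The second equation in (3.1) gives $JZ(a)=b\int y\,(e^{aV}f)'dx$. Therefore

$$\mathcal J=J_1+O(\kappa^{-1}),\qquad J_1=-ab^2N\int f^3dx, \tag{3.6}$$

which is the first-order coefficient of [6,7]. Inserting these expressions in (3.5), we find

$$k=-3ab^2N\,[f(x)^2-f(0)^2]+aJ_1\int_0^x\Big(\frac{e^{-aV}}{Z(-a)}-\frac{e^{aV}}{Z(a)}\Big)dx'+O(\kappa^{-1}). \tag{3.7}$$

We collect what is needed later. Fix a compact interval $I\subset(0,\infty)$ and put

$$\|h\|=\sup_{\lambda>0}|h(\lambda)|+\sup_{\lambda\in I}|h'(\lambda)|.$$

Let $X$ be the space of functions that are continuous on $[0,\infty]$ and continuously differentiable on $I$, with this norm. Analyticity for finite $\lambda$, the uniform estimates for large $\lambda$, and (2.6) give two statements.

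**(A)** The map $f\mapsto\mathcal J(f)$ is continuously differentiable from the $C^1$ forces to $X$. Its derivative is $R_f\delta=\int\delta\,k\,dx$.

**(B)** On bounded forces, $\|\mathcal J(f_1)-\mathcal J(f_2)\|\le C\|f_1-f_2\|_\infty$ holds locally.

## 4 Exact results

We assume that

$$ac\,(a+c)\ne0. \tag{4.1}$$

This covers every dichotomous process with equal probabilities and non-zero mean, which is the case studied in [7]. It also covers on–off switching with any duty ratio. Some condition is needed: if $a=c=0$, the noise is invariant under $z\to-z$, and $J(-f)=-J(f)$ forces $J=0$.

**Main result.** *Assume (4.1), and let $V_0$ be any continuous, inversion symmetric single-well potential.*

*(i) Given $0<\tau_1<\dots<\tau_n$, there is a single-well potential $V$, arbitrarily close to $V_0$, whose current has simple zeros at $\tau_1,\dots,\tau_n$ and no other zero in $0<\tau<\infty$. The sign at small $\tau$ can be prescribed.*

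*(ii) Given a continuous function $h$ on $[0,\infty]$ and $\eta>0$, there are a single-well potential $V$, arbitrarily close to $V_0$, and a number $\varepsilon>0$ such that*

$$\big|\varepsilon^{-1}(\tau+\tau^{-1})J(\tau)-h(\tau)\big|<\eta\qquad\text{for all }\tau>0 .$$

*In both cases $V$ can be taken to be a trigonometric polynomial or to be piecewise linear. Closeness is uniform, and if $V_0\in C^1$ it holds for the forces as well.*

The proof first gives the well a short flat bottom, where $k$ is explicit. We then show that the linear responses of this potential are dense in $X$. Finally we pass from the linear response to the full current.

**The reference potential.** After a uniform approximation and a shift, we may assume that $V_0$ is $C^1$, even, and non-decreasing on $[0,\ell]$, where $\ell=L/2$. Its force vanishes at $0$ and at $\ell$. It can therefore be approximated uniformly by a smooth odd force $f_*$ such that, for some small $d>0$,

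$$f_*=0\ \text{ on }[0,d],\qquad f_*<0\ \text{ on }(d,\ell),\qquad f_*(x)=-e^{-1/(x-d)}\ \text{ just to the right of }d .$$

We take $f=f_*$ and $V(0)=0$, and use $\kappa$ as the variable. Then $J=0$, $p$ is even, $y$ is odd, and $y(0)=y(\ell)=0$.

For $|x|<d$, (2.4) shows that $p$ is constant and $y'=y'(0)\cosh\kappa x$. By (2.5),

$$K=\text{const}+A(\kappa)\cosh\kappa x+B(\kappa)\cosh2\kappa x,\qquad A=-bS(0),\quad B=\tfrac c2\,y'(0)\tilde y'(0). \tag{4.2}$$

Both coefficients are analytic for $\kappa\ge0$. We need three properties of them.

*First, $B(\kappa)\ne0$ for all $\kappa>0$.* On $[0,\ell]$ we have $y''-cfy'-\lambda y=-bfp\ge0$, and the right hand side is not identically zero. The maximum principle and its boundary point form [13, Ch. 1] give $y'(0)<0$. In the same way $\tilde y'(0)>0$.

*Second, for large $\kappa$,*

$$|B(\kappa)|\le Ce^{-2\kappa d},\qquad |A(2\kappa)|\le C\kappa^{-1/4}|B(\kappa)|. \tag{4.3}$$

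To prove this, put $H(\kappa)=\int_0^\infty e^{-\kappa x}|f|\,dx$, so that $H\le Ce^{-\kappa d}$. For $s>0$,

$$\kappa s+\frac1s-2\sqrt\kappa=\frac{\kappa\,(s-\kappa^{-1/2})^2}{s}.$$

This expression is non-negative, and it is at most $1$ when $0\le s-\kappa^{-1/2}\le\kappa^{-3/4}$. Taking $s=|x|-d$, we obtain

$$|f(x)|\le Ce^{\kappa(|x|-d)-2\sqrt\kappa}\quad(x\in\mathbb R),\qquad H(\kappa)\ge C^{-1}\kappa^{-3/4}e^{-\kappa d-2\sqrt\kappa}. \tag{4.4}$$

By (3.1) and parity,

$$y'(0)=\int_0^\infty e^{-\kappa x}f\,(bp-cy')\,dx .$$

By (3.2), the factor $bp-cy'$ lies between two positive constants. The force has one sign on $[0,\ell]$, and the rest of the integral is $O(e^{-\kappa\ell})=o(H)$. Thus $|y'(0)|$ is bounded above and below by constant multiples of $H$, and so is $|\tilde y'(0)|$. This gives $C^{-1}H^2\le|B|\le CH^2$.

Now consider the solution with $2\kappa$ in place of $\kappa$. Let $Y=|y'|+|\tilde y'|+2\kappa(|y|+|\tilde y|)$. From (3.1) and (4.4),

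$$Y(x)\le C\int_{\mathbb R}e^{-2\kappa|x-x'|}|f(x')|\,dx'\le C\kappa^{-1}e^{\kappa(|x|-d)-2\sqrt\kappa}.$$

Since $J=0$, both $\kappa|E|$ and $|F|$ are at most $C|f|Y$. Hence (3.4) and (4.4) yield

$$|A(2\kappa)|\le C\int_{\mathbb R}e^{-2\kappa|x|}|f|\,Y\,dx\le C\kappa^{-1}e^{-\kappa d-2\sqrt\kappa}H(\kappa)\le C\kappa^{-1/4}H(\kappa)^2 .$$

This proves (4.3). The slow onset of the force at $x=d$ is what produces the small factor $\kappa^{-1/4}$.

*Third, $A(0)+4B(0)\ne0$.* In the flat part $r''=-\lambda Qr$, and $r'(0)=\tilde r'(0)=0$. Writing $r_i=r(0,z_i)$, we get

$$A+4B=\frac{K''(0)}{\lambda}=\pi_1\pi_2\big[2z_1r_1\tilde r_1+2z_2r_2\tilde r_2-(z_1+z_2)(r_1\tilde r_2+r_2\tilde r_1)\big].$$

At $\lambda=0$ we have $r_i=1/Z(-z_i)$ and $\tilde r_i=1/Z(z_i)$. Put $z_{1,2}=s\mp w$, $D=V(x)-V(x')$ and $\Sigma=V(x)+V(x')$. Multiply the square bracket by the four factors $Z(\pm z_i)$ and symmetrize in $x,x'$. The result is

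$$-4\iint\big[s\cosh sD\,(\cosh w\Sigma-\cosh wD)+w\sinh sD\,\sinh wD\big]\,dx\,dx'.$$

Here $w>0$, and $\Sigma\ge|D|$ because $V\ge0$. Both terms of the integrand thus have the sign of $s=(a+c)/2\ne0$ or vanish. The second is non-zero wherever $D\ne0$, which proves the claim.

**The linear responses are dense.** We show that the functions $R_{f_*}\delta$, with $\delta$ a smooth force, are dense in $X$. We use the duality argument familiar from Müntz-type approximation theorems. By the Hahn–Banach theorem it suffices to show that a continuous functional $\nu$ annihilating all of them is zero.

Such a functional is the sum of a finite measure $\mu$ on $[0,\infty]$ and the derivative of a finite measure on $I$. The function $x\mapsto\nu(k(\cdot,x))$ is orthogonal to all smooth forces, so it is constant. It vanishes at $x=0$, and hence

$$\nu(k(\cdot,x))=0\qquad\text{for all }x. \tag{4.5}$$

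Put $\alpha=(1+\kappa^4)A$, $\beta=4(1+\kappa^4)B$ and $\psi_x(\kappa)=(\cosh\kappa x-1)/\kappa^2$. For $|x|<d$, (4.2) gives

$$k=\alpha(\kappa)\psi_x(\kappa)+\beta(\kappa)\psi_x(2\kappa),$$

while $k=0$ at $\kappa=\infty$ by (3.7). Define

$$\Theta(\psi)=\nu\big(\alpha(\kappa)\psi(\kappa)+\beta(\kappa)\psi(2\kappa)\big),$$

omitting any atom of $\mu$ at infinity. Then $\Theta(\psi_x)=0$ for $|x|<d$.

By (4.3), $|A|\le Ce^{-\kappa d}$ and $|B|\le Ce^{-2\kappa d}$. Hence $\Theta(\psi_x)$ is holomorphic in the strip $|\mathrm{Re}\,x|<d$, and it vanishes there. Differentiating twice and setting $x=it$, we obtain $\Theta(\cos\kappa t)=0$ for all real $t$. By Fourier inversion, $\Theta(\psi)=0$ for every smooth $\psi$ with compact support in $(0,\infty)$.

Let $\chi$ be such a test function. Since $\beta$ has no positive zeros, we may choose $\psi(2\kappa)=\chi(\kappa)/\beta(\kappa)$. This gives

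$$\nu(\chi)=-\nu\left(\frac{\alpha(\kappa)}{\beta(\kappa/2)}\,\chi(\kappa/2)\right). \tag{4.6}$$

By (4.3), $\alpha(\kappa)/\beta(\kappa/2)\to0$ as $\kappa\to\infty$. For large $s$ the functional $\nu$ coincides with $\mu$ on $(s,\infty)$, and (4.6) implies

$$|\mu|\big((s,\infty)\big)\le\tfrac12\,|\mu|\big((2s,\infty)\big)\le\tfrac12\,|\mu|\big((s,\infty)\big).$$

So $\nu$ vanishes on $(s,\infty)$. By (4.6) it then vanishes on $(s/2,\infty)$, and by iteration on $(0,\infty)$.

The test functions are dense among the elements of $X$ that vanish at both ends. Therefore $\nu(h)=c_0h(0)+c_\infty h(\infty)$ with two constants. For $|x|<d$, (4.5) becomes $c_0[A(0)+4B(0)]x^2/2=0$, so $c_0=0$. Then (4.5) and (3.7) give $c_\infty ab^2Nf_*^2=0$, so $c_\infty=0$. Thus $\nu=0$.

**From the linear response to the current.** Let $\lambda_i=1/\tau_i$, and choose $I$ with all $\lambda_i$ in its interior. Put

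$$h=\pm\prod_{i=1}^n\frac{\lambda-\lambda_i}{\lambda+\lambda_i},\qquad h_t=h+\sum_{i=1}^nt_ih_i,\qquad |t_i|\le\eta .$$

Here $h_i\in X$ equals $1$ at $\lambda_i$ and $0$ at the other $\lambda_j$. On small intervals around the $\lambda_i$, $h'$ is bounded away from zero. Outside them, $h$ is bounded away from zero. So if $\eta$ is small, any function within distance $\eta$ of some $h_t$ has one simple zero in each interval and no other zero. It also has the sign of $h$ at large $\lambda$.

By density there are trigonometric polynomials $\delta_0,\dots,\delta_n$ of zero mean such that $\delta_t=\delta_0+\sum t_i\delta_i$ satisfies

$$\|R_{f_*}\delta_t-h_t\|<\eta/4$$

on the whole cube $|t_i|\le\eta$.

Next subtract a small positive multiple of $\sin(2\pi x/L)$ from $f_*$, and approximate the result in $C^1$ by an odd trigonometric polynomial $f_0$. This force has exactly two zeros per period, both simple. By (A) we can take it so close to $f_*$ that $\|R_{f_0}\delta_t-h_t\|<\eta/2$. Since $\mathcal J(f_0)=0$, (A) also gives, for all small $\varepsilon>0$,

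$$\big\|\varepsilon^{-1}\mathcal J(f_0+\varepsilon\delta_t)-h_t\big\|<\eta \tag{4.7}$$

on the cube. For small $\varepsilon$ all the forces $f_0+\varepsilon\delta_t$ still have exactly two zeros. Their potentials are single wells close to $V_0$.

It remains to put the zeros in the right places, by an $n$-dimensional form of the interpolation in [10]. Let $\Phi_i(t)$ be the value of $\varepsilon^{-1}\mathcal J(f_0+\varepsilon\delta_t)$ at $\lambda_i$. As $h_t(\lambda_i)=t_i$, (4.7) shows that $t\mapsto t-\Phi(t)$ maps the cube continuously into itself. By Brouwer's theorem there is a point with $\Phi(t)=0$. The corresponding current vanishes at every $\lambda_i$. By the choice of $\eta$, these zeros are simple and there are no others. This proves (i) for trigonometric polynomials.

For the piecewise linear version, replace each potential of the family by its linear interpolant on a fine fixed grid. The interpolants are single wells and depend continuously on $t$. Their forces converge uniformly as the grid is refined, also uniformly in $t$. By (B), (4.7) persists for a sufficiently fine grid, and Brouwer's theorem applies as before.

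For (ii), approximate the given function uniformly by an element $h$ of $X$ and derive (4.7) without the parameters $t$. This completes the proof of the main result.

**Other noise processes.** Abad and Mielke also considered sums of dichotomous processes and the Ornstein–Uhlenbeck process. For these we can prescribe reversals, although we do not exclude additional ones.

*Let $z(t)$ be any of the processes of Section 2, and let $V_0$ be an inversion symmetric potential with a force of the regularity assumed there. Given distinct $\tau_1,\dots,\tau_n$, there are an arbitrarily small $s>0$ and an arbitrarily small trigonometric polynomial $W$ such that the current in $(1-s)V_0+W$ has a simple zero at each $\tau_i$.*

We start from a weak potential, where the current has an expansion of the type given in [11]. Let $\Gamma(u)=(1-uQ)^{-1}$ and $\Gamma_q=\Gamma(\lambda/q^2)$. For wave numbers $q\ne0$, (2.2) reads $\hat r_q=(iq)^{-1}\Gamma_q\widehat{(zfr)}_q$. We iterate, starting from $r=1/L$. The first order of $J$ vanishes because $f$ has zero mean, and the second vanishes under $q\to-q$. The third is

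$$J^{(3)}=\frac1L\sum_{q+q'+q''=0}\frac{\hat f_q\hat f_{q'}\hat f_{q''}}{q\,q''}\,\langle z\Gamma_{q''}z\Gamma_qz\rangle. \tag{4.8}$$

Take $q_m=4^m\,2\pi/L$ and a finite sum

$$f=\varepsilon\sum_m\sin q_mx+\sum_mt_m\cos2q_mx .$$

The relation $\pm q_i\pm q_l=2q_m$ requires $i=l=m$. Thus (4.8) gives

$$\frac{\partial J}{\partial t_m}\Big|_{t=0}=\frac{\varepsilon^2\,\varphi(\lambda/q_m^2)}{4Lq_m^2}+O(\varepsilon^3),\qquad \varphi(u)=\big\langle z\,[\Gamma(u/4)-\Gamma(u)]\,z\,\Gamma(u)z\big\rangle. \tag{4.9}$$

By analyticity, (4.9) may be differentiated with respect to $\lambda$.

The function $\varphi$ is rational. This is clear for finite chains, and for the Ornstein–Uhlenbeck process it holds because $z-\langle z\rangle$ is an eigenfunction of $Q$. With $a=\langle z\rangle$,

$$\lim_{u\to\infty}u\varphi(u)=3a\,\big\langle(z-a)(-Q)^{-1}(z-a)\big\rangle\ne0 .$$

So $\varphi$ has poles. Let $u_*\ne0$ be one of largest modulus.

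The $2n$ functions $\varphi(\lambda_iv)$ and $v\varphi'(\lambda_iv)$ of $v$ are linearly independent. Indeed, take the smallest $\lambda_i$ occurring in a linear relation. Only its two terms are singular at $v=u_*/\lambda_i$, and their poles have different orders, so both coefficients vanish. A non-zero rational function has finitely many zeros. We can therefore select $2n$ indices $m$ for which the values of these functions at $v=q_m^{-2}$ form a regular matrix. We keep only these indices in the sums.

For an odd force $f$, let $\Delta(f)$ be the Jacobian determinant at $t=0$ of the map

$$t\mapsto\big(J(\lambda_i),\,\partial_\lambda J(\lambda_i)\big)_{i=1}^n ,$$

where the current is that of $f+\sum t_m\cos2q_mx$. By (4.9), $\Delta(f_1)\ne0$ for $f_1=\varepsilon\sum\sin q_mx$ and small $\varepsilon$. We take the symmetry centre of $V_0$ as origin. The function $s\mapsto\Delta(-(1-s)V_0'+sf_1)$ is analytic on the real line and non-zero at $s=1$. It is therefore non-zero for all small $s>0$.

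For such $s$ the map sends $t=0$ to zero, because the force is odd. By the inverse function theorem it takes all sufficiently small values. Choosing $J(\lambda_i)=0$ and $\partial_\lambda J(\lambda_i)\ne0$ proves the statement.

**Asymmetric potentials.** We return to dichotomous noise, assuming only $a\ne0$. The last result identifies the property of symmetric potentials that permits many reversals.

*Let $f$ be a continuous force. If $\int f^3dx\ne0$, the number of zeros of $J(\tau)$ is finite, and it is bounded on a uniform neighbourhood of $f$. If $\int f^3dx=0$, every such neighbourhood contains a continuous force with infinitely many reversals.*

By (B) and approximation, $\mathcal J\to J_1$ as $\lambda\to\infty$ for every continuous force. If $J_1\ne0$, (B) gives a number $\Lambda$ such that no nearby force has a zero with $\lambda>\Lambda$. In a complex neighbourhood of $[0,\Lambda]$ the current is holomorphic, not identically zero, and continuous in $f$. Rouché's theorem then bounds the number of zeros.

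For the second statement, note that $J$ at fixed $\lambda$ is continuous under weak convergence of uniformly bounded forces. Indeed, $\int r\,dx=1$ and (2.2) bound $\int|j'|\,dx$ and $\int j\,dx$, hence $j$. They then bound $\int|r'|\,dx$, hence $r$ and $r'$. The densities thus form a compact family of continuous functions, and every limit solves the limiting equation.

Choose a smooth force $w$ with $\int w^3dx=1$. Choose also a smooth force $f_1$ near $f$ for which $M_1=\int f_1^3dx$ is small but non-zero. Given $f_n$ and $M_n=\int f_n^3dx$, use (3.6) to pick $\lambda_n>\lambda_{n-1}+1$ at which the current has the sign of $-aM_n$. Put

$$f_{n+1}(x)=f_n(x)+\theta_nw(mx),\qquad \theta_n^3=-\tfrac32M_n,$$

with an integer $m$. As $m\to\infty$, $f_{n+1}$ tends weakly to $f_n$. Since $f_n$ and $w$ have zero mean, $M_{n+1}\to M_n+\theta_n^3=-M_n/2$.

Take $m$ so large that $-M_{n+1}/M_n$ lies in $(\frac14,\frac34)$, and that for each $i\le n$ the current at $\lambda_i$ changes by less than $2^{-n-1}|J(\lambda_i;f_i)|$. Then $\sum|\theta_n|\le C|M_1|^{1/3}$. The forces converge uniformly to a force near $f$, and its current alternates in sign along $\lambda_1,\lambda_2,\dots$

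## 5 Conclusions

For dichotomous noise satisfying (4.1), we have found all zero sets that the current can have when $J_1\ne0$. They are finite, and every finite set occurs. The one or two reversals observed in [7] are thus the first cases of a general phenomenon, which needs neither several wells nor a weak potential. Arbitrarily many prescribed reversals also occur for sums of dichotomous processes and for the Ornstein–Uhlenbeck process.

The results have limitations. The main proof establishes existence, and it gives no bound on the number of linear pieces and no lower bound on the scale $\varepsilon$ of the current. It does not decide whether three or four pieces allow more than two reversals. For noise with more than two states we have not shown that additional zeros can be avoided.

For molecular motors, the results sharpen the warning in [7] about comparing this model with experiments. Even if the temperature, the noise and the barrier height are known, a nearly symmetric single well is compatible with any finite sequence of directions as a function of the switching rate. This freedom can also be used. A friction coefficient $\gamma$ affects the direction of motion only through the ratio $\tau/\gamma$. For any division of the friction axis into finitely many intervals, there is therefore a single-well potential that moves particles from adjacent intervals in opposite directions.
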